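# Classification of smooth fourfolds with one apparent double point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth complex fourfolds $X\subset\mathbb P^9$ such that a general point of $\mathbb P^9$ lies on exactly one secant line of $X$. They form five families: three families of divisors in $\mathbb P^1\times\mathbb P^4$, the scrolls of degree 12 over the plane given by an explicit resolution, and the linear sections of the spinor tenfold. The corresponding classification was known up to dimension three. The proof rests on a formula, valid in every dimension, for the canonical degree of the double curve of a general projection. In dimension four it leaves the adjoint bundle $K_X+2H$ with at most one section, and adjunction theory then applies.

## 1. Introduction

Secant lines govern the projections of a projective variety. A smooth $n$-fold $X\subset\mathbb P^{2n+1}$ acquires finitely many double points when it is projected from a general point, one for each secant through the center. When there is exactly one, a general vector is a sum of two vectors of the cone over $X$ in a unique way.

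This is a strong condition. It forces $X$ to be rational, and such varieties are used in rationality constructions [19, 21]. Few smooth examples are known, and their classification is a problem that goes back to Severi [20].

### 1.1. Previous work

The only curve with this property is the twisted cubic. The smooth surfaces are the quartic rational normal scrolls and the quintic del Pezzo surface [20, 18]. Edge [7] found examples in every dimension inside $\mathbb P^1\times\mathbb P^n$. Ciliberto, Mella and Russo [4] proved that the smooth threefolds are those of Edge together with a scroll of degree 8 over the plane. Singular surfaces and threefolds are treated in [6, 3].

In dimension at least four, the classification results known to us carry an additional hypothesis:

1. Alzati and Russo [1] assume that the degree is at most $2n+4$.
2. Ciliberto and Russo [6] treat a class of normal varieties, singled out by a condition on the tangential projection.

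Here we settle the smooth four-dimensional case with no additional hypothesis.

### 1.2. Apparent double points

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^{2n+1}$ is smooth, irreducible and nondegenerate of dimension $n\ge2$. Its degree is $d$, its hyperplane class is $H$, and its canonical class is $K$. We write $\mathbb P(\mathcal E)$ for the bundle of one-dimensional quotients of $\mathcal E$.

**Definition 1.1.** The number $\nu(X)$ of *apparent double points* is the number of secant lines of $X$ through a general point of $\mathbb P^{2n+1}$. We call $X$ *OADP* if $\nu(X)=1$.

### 1.3. Motivation and organization

The paper addresses two questions.

**Question 1.2.** What does the condition $\nu(X)=1$ impose on the canonical class?

**Question 1.3.** Which smooth fourfolds are OADP?

Proposition 2.2 answers the first in every dimension. The answer to the second is our main result.

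**Theorem 1.4.** *A smooth nondegenerate fourfold $X\subset\mathbb P^9$ is OADP if and only if it is projectively equivalent to one of the following.*

1. *(Edge) A smooth divisor of bidegree $(2,1)$, $(0,2)$ or $(1,2)$ in the Segre variety $\mathbb P^1\times\mathbb P^4$. The degrees are 6, 8 and 9.*
2. *(Planar) A scroll $\mathbb P(\mathcal E)$ of degree 12 over $\mathbb P^2$, where $\mathcal E$ is a very ample vector bundle with a resolution*
$$0\to\mathcal O(-1)^{3}\to\mathcal O^{4}\oplus\mathcal O(1)^{2}\to\mathcal E\to0.\tag{1.1}$$
3. *(Spinor) A smooth transversal section of the spinor tenfold in $\mathbb P^{15}$ by a $\mathbb P^9$. The degree is 12.*

*All these cases occur.*

The planar fourfolds have degree $2n+4$ but are absent from the list announced in [1]. We therefore verify them in two independent ways, and we do not use that list.

Section 2 contains the general theory. Sections 3–5 treat the Edge, planar and spinor classes in turn. Each first derives the class from one case of adjunction theory and then establishes existence. Section 6 assembles the proof.

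## 2. Preliminaries

In this section we recall the secant map, compute the degrees of its double curve, and state the input from adjunction theory.

### 2.1. The secant map

Let $B$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $\Delta$. Subscripts 1 and 2 denote pullbacks from the two factors. The secant and tangent lines define a subbundle $\mathcal S\subset\mathcal O_B^{2n+2}$ of rank two, with
$$0\to\mathcal O(-H_1)\to\mathcal S\to\mathcal O(\Delta-H_2)\to0 .$$
Let $P=\mathbb P(\mathcal S^\vee)$, let $\sigma:P\to\mathbb P^{2n+1}$ be the natural map, and put $\xi=\sigma^*\mathcal O(1)$. By the trisecant lemma, $\deg\sigma=2\nu(X)$. Exchanging the factors gives an involution $\iota$ of $P$ with $\sigma\iota=\sigma$. Its fixed locus is the preimage of $\Delta$, which we also denote by $\Delta$.

Let $N_i$ be the part of degree $i$ of $(1+H)^{2n}c(T_X)^{-1}$. The double point formula [10, Theorem 9.3] gives
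$$2\nu(X)=d^2-\big\{(1+H)^{2n+1}c(T_X)^{-1}\big\}_n=d^2-N_n-H\cdot N_{n-1}.\tag{2.1}$$

**Fact 2.1** ([4]; see also [5, Theorem 2.7]). *An OADP variety is rational and linearly normal. In particular $h^0(X,H)=2n+2$.*

### 2.2. The double curve

Suppose that $X$ is OADP. For a general line $\ell\subset\mathbb P^{2n+1}$ put $C=\sigma^{-1}(\ell)$. Let $\gamma$ be the class of its pushforward to the first factor $X$, and define $\alpha$ by $\Delta\cdot C=2\alpha$.

**Proposition 2.2.** *The following hold.*

1. $\gamma=dH^{n-1}-N_{n-1}$.
2. $H\cdot\gamma=2\alpha+2$ *and* $N_n=2\alpha$.
3. $-K\cdot\gamma=(n-1)\alpha+2n+2$.
4. *If $h^0(A)\ge1$ then $A\cdot\gamma\ge0$. If $h^0(A)\ge2$ then $A\cdot\gamma\ge\alpha$.*

*Proof.* By Bertini's theorems, $C$ is smooth, irreducible and transversal to $\Delta$, with normal bundle $\mathcal O_C(\xi)^{2n}$. It is a double cover of $\ell$ with covering involution $\iota$. Hence it has $2\alpha$ ramification points, and
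$$\xi\cdot C=2,\qquad \deg K_C=2\alpha-4.$$
By symmetry, $A_1\cdot C=A_2\cdot C=A\cdot\gamma$ for every divisor $A$ on $X$.

The pushforward of $[C]=\xi^{2n}$ to $B$ is $\sum_{i+j=2n-1}H_1^i(H_2-\Delta)^j$. This is the double point class of the projection $X\to\mathbb P^{2n-1}$ from $\ell$, so (1) is again [10, Theorem 9.3].

The subbundle $\mathcal O(-H_1)\subset\mathcal S$ defines a section of $P\to B$ of class $\xi-H_2+\Delta$. Its image under $\sigma$ is $X$, which misses $\ell$. Therefore $2-H\cdot\gamma+2\alpha=0$. Together with (1) and (2.1), this proves (2).

The canonical class of $P$ is
$$K_P=-2\xi+K_1+K_2+H_1+H_2+(n-2)\Delta .$$
Adjunction on $C$ reads $2\alpha-4=K_P\cdot C+4n$. Substituting (2) gives (3).

Finally, $C$ is irreducible and passes through a general point of $P$, so it meets every effective divisor nonnegatively. This gives the first claim in (4). If $s,t$ are independent sections of $A$, then $s(x)t(y)-t(x)s(y)$ is nonzero and vanishes on the diagonal. Hence $A_1+A_2-\Delta$ is effective, and $2A\cdot\gamma\ge2\alpha$. ∎

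For $n=4$ we obtain
$$(K+H)\cdot\gamma=-\alpha-8,\qquad (K+2H)\cdot\gamma=\alpha-6,\qquad (K+3H)\cdot\gamma=3\alpha-4.\tag{2.2}$$
By part (4), the first two identities have the following consequence.

**Corollary 2.3.** *An OADP fourfold satisfies $h^0(K+H)=0$ and $h^0(K+2H)\le1$.*

### 2.3. Adjunction theory

**Theorem 2.4** ([9, §11], [2, Chapter 7]). *Let $H$ be very ample on a smooth fourfold $X$. One of the following holds.*

* *(a) $(X,H)$ is a linear space, a quadric or a del Pezzo fourfold. In these cases $h^0(H)\le9$.*
* *(b) $X=\mathbb P(\mathcal E)$ over a smooth curve, and $H$ is the tautological class.*
* *(c) $X$ is a quadric fibration $\pi$ over a smooth curve. It is a divisor of relative degree two in $\mathbb P(\pi_*\mathcal O(H))$.*
* *(d) $X=\mathbb P(\mathcal E)$ over a smooth surface, and $H$ is the tautological class.*
* *(e) There is a blow-up $\mu:X\to X'$ of $e\ge0$ distinct points of a smooth fourfold, with $H=\mu^*L-\sum E_i$ and $L$ ample. Either $(X',L)=(\mathbb P^4,\mathcal O(2))$, or $K_{X'}+2L$ is nef.*

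## 3. Edge fourfolds

We begin with the varieties fibered over a curve.

**Definition 3.1.** An *Edge variety* is a smooth divisor of bidegree $(2,1)$, $(0,2)$ or $(1,2)$ in $\mathbb P^1\times\mathbb P^n\subset\mathbb P^{2n+1}$.

Every smooth rational normal scroll of dimension $n$ and degree $n+2$ is an Edge variety. Indeed, its bundle is $\mathcal O(1)^{n-1}\oplus\mathcal O(3)$ or $\mathcal O(1)^{n-2}\oplus\mathcal O(2)^2$. Both are quotients of $\mathcal O(1)^{n+1}$ by $\mathcal O(-1)$, and such a quotient is a divisor of bidegree $(2,1)$.

### 3.1. Geometric constraint

**Proposition 3.2.** *An OADP fourfold in case (b) or (c) of Theorem 2.4 is an Edge variety.*

*Proof.* By Fact 2.1, the base is $\mathbb P^1$ and $h^0(H)=10$. In case (b), $\mathcal E$ is ample of rank four, so it has degree 6, and the observation above applies.

In case (c), write $\pi_*\mathcal O(H)=\bigoplus_{i=1}^5\mathcal O(e_i)$. A general fiber is a smooth quadric threefold embedded by $H$, so it spans a $\mathbb P^4$. Thus this bundle is generically generated by its sections, and all $e_i\ge0$. Since it has ten sections, $\sum e_i=5$.

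Let $F$ be a fiber, and let $X\in|2H+\beta F|$. Then $K+3H=(\beta+3)F$, and (2.2) gives
$$(\beta+3)\,F\cdot\gamma=3\alpha-4 .$$
Since $F\cdot\gamma\ge\alpha$ by Proposition 2.2(4), we must have $\beta<0$.

If some $e_i$ were zero, the corresponding section of the projective bundle would have degree zero on $H$ and degree $\beta<0$ on $X$. It would lie in $X$, contradicting the ampleness of $H$. Hence all $e_i=1$, and $X$ has bidegree $(\beta+2,2)$ in $\mathbb P^1\times\mathbb P^4$. This forces $\beta\in\{-2,-1\}$. ∎

### 3.2. Existence

The next statement is classical [7]. We include the proof because we also need its last case.

**Lemma 3.3.** *Edge varieties are OADP. A smooth divisor of bidegree $(0,3)$ in $\mathbb P^1\times\mathbb P^n$ has three apparent double points.*

*Proof.* A general point $T\in\mathbb P^{2n+1}$ is a $2\times(n+1)$ matrix of rank two. Its rows span a general line $\lambda\subset\mathbb P^n$. Any two matrices of rank one with sum $T$ lie on the quadric $\mathbb P^1\times\lambda$, and $T$ is a general point of the span of this quadric.

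The divisor cuts the quadric in a smooth curve of the same bidegree. This curve is a twisted cubic or two skew lines in the Edge cases, and three skew lines in the last case. The number of secants through $T$ is one, one and three respectively. ∎

## 4. Planar fourfolds

We next consider scrolls over a surface.

**Definition 4.1.** A fourfold is *planar* if it is $\mathbb P(\mathcal E)$, embedded by the tautological class, for a very ample bundle $\mathcal E$ with resolution (1.1).

### 4.1. Geometric constraint

We first reduce to finitely many numerical types, in the manner of Ottaviani's study of scrolls in $\mathbb P^5$ [17].

**Proposition 4.2.** *If an OADP fourfold is a scroll $\mathbb P(\mathcal E)$ over a smooth surface $Y$, then $Y=\mathbb P^2$, $c_1(\mathcal E)=5$, $c_2(\mathcal E)=13$ and $h^1(\mathcal E)=0$.*

*Proof.* The surface $Y$ is rational by Fact 2.1. Write $c_i=c_i(\mathcal E)$, let $f$ be the class of a fiber, and put
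$$a=c_1^2,\qquad b=c_1\cdot K_Y,\qquad k=K_Y^2 .$$
Then $H^4=d=a-c_2$ and $H^2f=1$, and $H^3D=c_1\cdot D$ for every divisor $D$ on $Y$. Noether's formula gives $c_2(Y)=12-k$.

With $u=1+H$, the relative Euler sequence gives
$$u^8c(T_X)^{-1}=\big(u^5+u^4c_1+u^3\,df\big)\big(1+K_Y+(2k-12)f\big).$$
Therefore
$$N_3=10H^3+(6c_1+10K_Y)H^2+(3d+4b+10k-60)Hf,$$
$$N_4=8d+4a+16b+20k-120 .$$
Formula (2.1) becomes
$$2\nu(X)=d^2-21d-10a-30b-30k+180.\tag{4.1}$$

By Proposition 2.2(1), $D\cdot\gamma=\big((d-16)c_1-10K_Y\big)\cdot D$. We apply this to $D=K_Y+c_1=K+3H$. Using (2.2) and $2\alpha=N_4$, we find
$$(d-22)(a+b)-28b-40k-12d+184=0.\tag{4.2}$$

The sectional genus $g$ satisfies $2g-2=a+b$, and Riemann–Roch gives $\chi(\mathcal E)=d+4-g$. We have $h^0(\mathcal E)=10$. Also $h^2(\mathcal E)=0$, since $\mathcal E$ is globally generated and $p_g(Y)=0$. Setting $h=h^1(\mathcal E)$, we get
$$g=d-6+h,\qquad a+b=2d-14+2h.\tag{4.3}$$

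For $\nu=1$, equations (4.1)–(4.3) are linear in $a,b,k$. Their solution is
$$\begin{aligned}2b&=(d-6)(d-17)+(3d-26)h,\\ 10k&=-3d^2+63d-234-10(d-8)h,\\ 2c_2&=-d^2+25d-130-3(d-10)h.\end{aligned}$$

The second line forces $d\equiv2$ or $4\pmod5$. We have $d\ge6$ by nondegeneracy, and $c_2>0$ by ampleness. Hence $d\in\{7,9,12,14,17\}$, with $h\le1$ if $d=14$ and $h=0$ if $d=17$. Castelnuovo's bound in $\mathbb P^6$ gives $g\le1,3,7$ for $d=7,9,12$ respectively. Seven cases remain:

| $(d,h)$ | $(7,0)$ | $(9,0)$ | $(12,0)$ | $(12,1)$ | $(14,0)$ | $(14,1)$ | $(17,0)$ |
|---|---|---|---|---|---|---|---|
| $a$ | 5 | 16 | 25 | 22 | 26 | 20 | 20 |
| $b$ | −5 | −12 | −15 | −10 | −12 | −4 | 0 |
| $k$ | 6 | 9 | 9 | 5 | 6 | 0 | −3 |

The cases $(7,0)$, $(12,1)$ and $(14,0)$ violate the Hodge index inequality $b^2\ge ak$.

In the cases $(14,1)$ and $(17,0)$, the Picard number of $Y$ is at least three. Every $K_Y$-negative extremal ray is then spanned by a $(-1)$-curve. On such a curve $c_1$ has degree at least three, because $\mathcal E$ is ample of rank three. By the cone theorem, $c_1+3K_Y$ is nef. But its square $a+6b+9k$ equals $-4$ or $-7$, a contradiction.

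In the case $(9,0)$ we have $Y=\mathbb P^2$, $c_1=4$ and $c_2=7$. By ampleness, $\mathcal E$ has splitting type $(2,1,1)$ on every line. Elencwajg [8] proved that a uniform bundle of rank three on $\mathbb P^2$ is a sum of line bundles, a bundle $T_{\mathbb P^2}(i)\oplus\mathcal O(j)$, or a twist of $S^2T_{\mathbb P^2}$. Thus $\mathcal E$ is $\mathcal O(2)\oplus\mathcal O(1)^2$ or $T_{\mathbb P^2}\oplus\mathcal O(1)$. These have $c_2=5$ and $c_2=6$, a contradiction.

Only $(12,0)$ is left, and it gives the stated invariants. ∎

**Proposition 4.3.** *An OADP fourfold in case (d) of Theorem 2.4 is planar.*

*Proof.* For a line $\lambda\subset\mathbb P^2$, the bundle $\mathcal E_\lambda$ is ample of degree five and has eight sections. Its scroll in $\mathbb P^7$ is an Edge threefold. By Lemma 3.3 its secants fill $\mathbb P^7$, so it has no isomorphic projection. Hence $H^0(\mathcal E)\to H^0(\mathcal E_\lambda)$ is onto.

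Since $h^1(\mathcal E)=0$, it follows that $h^0(\mathcal E(-1))=2$ and $h^1(\mathcal E(-1))=0$. In particular $h^0(\mathcal E(-2))=0$. Moreover $h^2(\mathcal E(-2))=h^0(\mathcal E^\vee(-1))=0$.

The module $\bigoplus_jH^0(\mathcal E(j))$ is therefore $0$-regular, and it has projective dimension at most one. It has two generators in degree $-1$. They satisfy no linear relation, since such a relation would produce a section of $\mathcal E(-2)$. There are thus $10-6=4$ further generators, in degree $0$. All relations have degree $1$, and there are three of them by rank. This is (1.1). ∎

### 4.2. Existence

The following construction takes place in a cone, as does Verra's construction of singular examples [6]. Its analogue in rank two gives a threefold scroll of degree 8, as in [4].

**Construction 4.4.** Use coordinates $t$ on $\mathbb P^2$, and fiber coordinates $(z_1,\dots,z_4,w_1,w_2)$ on $\mathbb P(\mathcal O^4\oplus\mathcal O(1)^2)$.

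1. Choose a general $3\times3$ matrix $M(z)$ of linear forms, and two general triples $q_1(t),q_2(t)$ of quadratic forms.
2. Let $X$ be defined by the three equations $M(z)\,t+w_1q_1(t)+w_2q_2(t)=0$.
3. Map $X$ to $\mathbb P^9$ by $\psi=(z_i:w_jt_m)$.

**Proposition 4.5.** *Construction 4.4 yields a planar fourfold, and every planar fourfold is OADP.*

*Proof.* The equations are a general map $\mathcal O(-1)^3\to\mathcal O^4\oplus\mathcal O(1)^2$. It is injective on every fiber, because the expected codimension of its degeneracy locus is four. So $X=\mathbb P(\mathcal E)$ with $\mathcal E$ as in (1.1), and $\psi$ is given by the ten sections of $\mathcal E$.

Let $\Pi\cong\mathbb P^3$ be the linear space where the six coordinates $w_jt_m$ vanish. Away from the preimage of $\Pi$, the map $\psi$ is an embedding already on the ambient bundle. The scheme-theoretic fiber of $\psi|_X$ over $z\in\Pi$ is $\{t:M(z)t=0\}$. Matrices of rank at most one have codimension four, so $M(z)$ has rank at least two on all of $\Pi$. Each fiber is thus empty or a reduced point, and $\psi|_X$ is a closed embedding.

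For any planar fourfold, (1.1) gives $c_1=5$ and $c_2=13$. Hence $(d,a,b,k)=(12,25,-15,9)$, and (4.1) gives $\nu(X)=1$. ∎

**Remark 4.6.** The equality $\nu(X)=1$ can also be seen directly. Projection from $\Pi$ maps $X\setminus\Pi$ into the Segre threefold $\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$. A general point $T\in\mathbb P^9$ projects to a matrix of rank two, which determines a line $\lambda\subset\mathbb P^2$. Every secant through $T$ has both endpoints in $\mathbb P(\mathcal E_\lambda)$. This is an Edge threefold spanning a $\mathbb P^7$ in which $T$ is general, so there is exactly one such secant.

## 5. Spinor fourfolds

It remains to treat case (e) of Theorem 2.4 with $K_{X'}+2L$ nef. In this section $X$ is an OADP fourfold of that kind.

**Definition 5.1.** A *Mukai fourfold* is a pair $(X',L)$ with $L$ ample and $K_{X'}=-2L$. Its *genus* $g$ is defined by $L^4=2g-2$. Then $h^0(L)=g+3$.

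We use two parts of the classification of these fourfolds [14, 22]; see also [12].

* **(M1)** If $\operatorname{Pic}X'=\mathbb ZL$ and $g\ge7$, then $g\le10$, and $X'$ is a transversal linear section of a homogeneous variety $\Sigma_g$ of index $\dim\Sigma_g-2$. The variety $\Sigma_7$ is the spinor tenfold.
* **(M2)** If the Picard number is at least two and $L^4=12$, then $X'$ is either the product of $\mathbb P^1$ with a cubic threefold, or a double cover of $\mathbb P^2\times\mathbb P^2$ with $L$ the pullback of $\mathcal O(1,1)$.

### 5.1. Geometric constraint

The next argument bounds adjoint sections from below by a logarithmic Miyaoka–Yau inequality, an idea taken from [2, §13.1].

**Proposition 5.2.** *$(X',L)$ is a Mukai fourfold.*

*Proof.* We have
$$K+H=\mu^*(K_{X'}+L)+2\textstyle\sum E_i,\qquad K+2H=\mu^*(K_{X'}+2L)+\sum E_i .$$
So Corollary 2.3 gives $h^0(K_{X'}+L)=0$ and $h^0(K_{X'}+2L)\le1$.

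General linear sections of $X$ meet each $E_i\cong\mathbb P^3$ in linear subspaces. Their images give a smooth threefold $Z\in|L|$ and a smooth surface $S\in|L_Z|$. The divisor $A=K_Z+S$ is the restriction of $K_{X'}+2L$, hence nef. Kodaira vanishing and the rationality of $X'$ give
$$h^0(Z,A)=h^0(K_{X'}+2L)\le1,\qquad \chi(\mathcal O_Z)=1-h^0(K_{X'}+L)=1 .$$
Put $\bar c_2=c_2(\Omega_Z(\log S))=c_2(Z)+A\cdot S$. Riemann–Roch and Kodaira vanishing on $Z$ give
$$h^0(Z,A)=1+\tfrac1{12}\big(A\cdot S^2+A\cdot\bar c_2\big).\tag{5.1}$$

Suppose that $A$ is not numerically trivial. Then $A\cdot S^2>0$. Since $(Z,S)$ is log smooth and $K_Z+S$ is nef, [11, Theorem B] gives $(8\bar c_2-3A^2)\cdot A\ge0$. Thus $A\cdot\bar c_2\ge0$, and (5.1) yields $h^0(Z,A)>1$, a contradiction.

Hence $A\equiv0$, and (5.1) gives $h^0(K_{X'}+2L)=1$. An effective divisor of degree zero on $L^3$ is zero, so $K_{X'}=-2L$. ∎

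**Proposition 5.3.** *No point is blown up, that is, $X=X'$.*

*Proof.* Suppose that $p\in X'$ is blown up. Call an irreducible curve of $L$-degree one a line. No line passes through $p$, since its strict transform would have $H$-degree at most zero.

*Step 1: $X'$ has Picard number one.* By Mori's theorem, there is a rational curve $\Gamma\ni p$ with $-K_{X'}\cdot\Gamma\le5$. Then $L\cdot\Gamma=2$. The deformations of $\Gamma$ through $p$ cannot break, because no line passes through $p$. Hence they sweep out a locus of dimension at least $-K_{X'}\cdot\Gamma-1=3$, and all curves in this locus are numerically proportional to $\Gamma$ [13, IV.2.6 and II.4.21]. If the locus is $X'$, we are done. Otherwise it contains a prime divisor $D$. Choose an extremal ray $R$ with $D\cdot R>0$, and let $\phi$ be its contraction.

Suppose that $[\Gamma]\notin R$. Then $\phi$ is finite on $D$, while $D$ is ample on the fibers of $\phi$. So all fibers have dimension at most one. The length of $R$ is at least two. The Ionescu–Wiśniewski inequality [23] says that the dimensions of the exceptional locus and of a nontrivial fiber add up to at least $4+2-1=5$. Hence $\phi$ is of fiber type. Its general fiber is a line, and by specialization some line passes through $p$, a contradiction.

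Thus $[\Gamma]\in R$. Then $D^2L^2>0$, and $\phi$ contracts $D$ to a point. If $G$ is the pullback of an ample class under $\phi$, then $G\cdot D\cdot L^2=0$ and $G^2L^2\ge0$. The Hodge index theorem gives $G\equiv0$. So $\phi$ is constant, which proves Step 1.

*Step 2: the index is neither two nor four.* Suppose that $\operatorname{Pic}X'=\mathbb ZL$. Since $h^0(L)\ge h^0(H)=10$, we have $g\ge7$, and (M1) applies. The lines of $\Sigma_g$ through $p$ form a projective variety of dimension $\dim\Sigma_g-4$. This is the number of hyperplanes that cut out $X'$, so one of these lines lies in $X'$, a contradiction.

Otherwise the index is four. By the Kobayashi–Ochiai theorem, $X'$ is a quadric and $L=2\eta$, where $\eta$ is the hyperplane class. We evaluate (2.1). Here $d=32-e$, and
$$\big\{(1+L)^9c(T_{X'})^{-1}\big\}_4=\big\{(1+2\eta)^{10}(1+\eta)^{-6}\big\}_4=386\,\eta^4=772 .$$
Each blown-up point multiplies the total Chern class by $(1+E_i)(1-E_i)^4$. It therefore contributes $\{(1-E_i)^5(1+E_i)^{-1}\}_4=31E_i^4=-31$. Hence
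$$2\nu(X)=(32-e)^2-772+31e=e^2-33e+252 .$$
The equation $\nu(X)=1$ has discriminant 89, so it has no integer solution. ∎

**Proposition 5.4.** *$X$ is a linear section of the spinor tenfold.*

*Proof.* By Propositions 5.2 and 5.3, $(X,H)$ is a Mukai fourfold. Since $h^0(H)=10$, it has genus 7 and degree 12. If its Picard number is one, then $H$ is a generator, because $2^4\nmid12$, and (M1) gives the claim.

It remains to exclude the two fourfolds in (M2). The product of $\mathbb P^1$ with a cubic threefold is a divisor of bidegree $(0,3)$ in $\mathbb P^1\times\mathbb P^4$. It has $\nu=3$ by Lemma 3.3.

The double cover is mapped onto the Segre variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ by a linear projection. Its secants therefore lie in a cone over the determinantal cubic, and $\nu=0$. ∎

### 5.2. Existence

The spinor fourfold is a known OADP variety [1, 4]. Smooth transversal sections of the spinor tenfold by a $\mathbb P^9$ form a connected family. By (2.1), $\nu$ is constant on this family, so all its members are OADP.

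## 6. The classification

We can now combine the three classes.

*Proof of Theorem 1.4.* The listed fourfolds exist and are OADP by Lemma 3.3, Proposition 4.5 and §5.2.

Conversely, let $X$ be an OADP fourfold. Then $h^0(H)=10$, and we go through the cases of Theorem 2.4.

* Case (a) has too few sections.
* Cases (b) and (c) give Edge fourfolds, by Proposition 3.2.
* Case (d) gives planar fourfolds, by Proposition 4.3.
* In case (e) with $(X',L)=(\mathbb P^4,\mathcal O(2))$, at most one point is blown up, since the line joining two such points would have $H$-degree at most zero. Then $h^0(H)\ge14$, which is impossible.
* In the rest of case (e), $X$ is a spinor fourfold, by Proposition 5.4. ∎

**Remark 6.1.** Proposition 2.2 also restricts OADP varieties of higher dimension. It gives
$$\big(K+\tfrac{n-1}2H\big)\cdot\gamma=-(n+3),$$
so $K+\frac{n-1}2H$ is never pseudoeffective. If $K=-iH$, then $(2i-n+1)(\alpha+1)=n+3$. On the other hand, $(K+(n-2)H)\cdot\gamma=(n-3)\alpha-6$, so our bound on the sections of $K+(n-2)H$ is special to $n\le4$. We make no classification claim for $n\ge5$ or for singular fourfolds.
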